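# Open String Dynamics from the Born-Infeld Action at Finite Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Born-Infeld spike on a D$p$-brane, $2\le p\le 7$, moves at weak coupling as a Nambu-Goto open string with Polchinski's boundary conditions. The waves on the string may have large amplitude and any polarization, and the endpoint may move relativistically. The proof turns the local BPS bound into a stability estimate for the full nonlinear equations, with constants independent of the coupling $g$. On the D3-brane the energy lost from the string is $O(g)$, and away from the junction the stress tensor differs from that of the string by $O(\sqrt g)$. The estimate holds for smooth solutions and for their measure-valued continuations through singularities, which we show exist for all time.

## 1. Introduction

Callan and Maldacena [1] and Gibbons [2] found that an electric charge pulls a D-brane into a spike with the tension of a fundamental string. In [1] it was also shown that an infinitesimal wave, polarized transversely to both string and brane, is reflected at weak coupling with Polchinski's Dirichlet condition [3]. The fluctuation problem was developed in [4,5], the Neumann condition was found in [6], and all polarizations and partial waves on the D3-brane were treated in [7]. These results are all linearized about the static spike. For polarizations along the brane, this means displacements small compared with the radius of the spike, which vanishes with $g$.

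The nonlinear results known to us do not address reflection from the junction. Flux tubes obey the Nambu-Goto equation when the brane tension term can be dropped [8], and a high-field limit of Born-Infeld electrodynamics gives a fluid of strings [9]. At the junction that term is as important as the flux. The exact waves of [10] are supersymmetric and run along a brane intersection.

Here we treat the junction nonlinearly. Take any classical open string motion that has no cusps or self-intersections, touches the brane only at its ends, and is initially straight and at rest near those ends. We bend the spike along the initial string and prove that every resulting Born-Infeld evolution follows the string as $g\to0$. The precise statements are (5.1)–(5.3).

The tool is a relative energy, in the sense of Dafermos [11]. Related estimates appear in [9] and in Jerrard's work on relativistic defects [12]. We build ours from the worldvolume BPS bound [13], using currents of the kind that Martucci [14] associates with Killing spinors. The idea of patching local calibrations at a junction comes from work on curvature flows [15]. The new difficulty is that the brane carries energy of order $1/g$ and the string of order one, so no error proportional to the brane tension can be tolerated.

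Section 2 contains the local algebra and section 3 the stability estimate. Section 4 constructs the solutions, and section 5 extracts the string and its boundary conditions.

## 2. Currents and BPS Bounds: A Local Argument

We set $\alpha'=1$ and measure tensions in units of the total tension of the $N$ attached strings. The Lagrangian is
$$
L=-\tau\sqrt{-\det M},\qquad M_{ab}=\partial_aX\cdot\partial_bX+F_{ab},\qquad \tau=\frac1{(2\pi)^{p-1}gN}. \tag{2.1}
$$
We use the densities
$$
S^{\mu\nu}=L\,(M^{-1})^{ab}\partial_aX^\mu\partial_bX^\nu,\qquad R(\Psi)=\tau\,[X^*\Psi\wedge e^F]_{\rm top},
$$
regarded as measures in ten-dimensional spacetime. Here $\Psi$ is any form of positive degree. Write $S=T-J$, with $T$ symmetric and $J$ antisymmetric. Then $T$ is the stress tensor, $J$ is the string current, and $R$ collects the Ramond-Ramond currents.

Given a vector $\xi$, a one-form $\zeta$ and a sum $\Phi$ of forms of degrees $p,p-2,\dots$, define
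$$
j^\mu[\xi,\zeta,\Phi]=-T^{\mu\nu}\xi_\nu-J^{\mu\nu}\zeta_\nu-R(dx^\mu\wedge\Phi).
$$
The field equations and the Bianchi identity say that $T$, $J$ and $R$ are conserved, that is,
$$
\partial_\mu j^\mu=-T^{\mu\nu}\partial_\mu\xi_\nu-J^{\mu\nu}\partial_\mu\zeta_\nu-R(d\Phi). \tag{2.2}
$$

By a *state* we mean an oriented timelike tangent plane together with a field strength for which $\det M<0$. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on the state or on $\tau$.

In a given Lorentz frame, let $\Pi$ denote the spatial tangent plane and also the projector onto it. Let $V$ be the normal velocity, and let $E_a=F_{0a}$ and $B_{ab}=F_{ab}$ in the basis formed by $(1,V)$ and an orthonormal basis of $\Pi$. Put $\Delta=\det(1+B)$ and $K=(1+B)^{-1}$, extended by zero on $\Pi^\perp$. Since $K+K^T=2K^TK=2KK^T$, we have $|K|\le1$, and $\Lambda=1-2K$ is orthogonal. Block inversion of $M$ gives, per unit spatial volume of the brane,
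$$
S=h\left[(1,\alpha)\otimes(1,\beta)-\gamma^2K\right],\qquad h=\tau\sqrt\Delta/\gamma, \tag{2.3}
$$
where
$$
\alpha=V+KE,\qquad \beta=V-K^TE=\Lambda^T\alpha,\qquad \gamma=\sqrt{1-|\alpha|^2}.
$$
The data $\Pi$, $B$ and $\alpha$, with $|\alpha|<1$, can be chosen freely. The energy density is $h$. The densities of momentum, string charge and brane charge are
$$
P=\tfrac h2(\alpha+\beta),\qquad Q=\tfrac h2(\alpha-\beta),\qquad Z(\phi)=R(dt\wedge\phi)=h\gamma z,
$$
with $z=\Delta^{-1/2}(\phi\wedge e^B)(\Pi)$. In pointwise calculations we normalize to $h=1$.

We first show that a BPS bound on a density also bounds its flux. Let $\xi$ be future timelike, and impose $\iota_\xi\zeta=0$ and $\iota_\xi\Phi+\zeta\wedge\Phi=0$, dropping forms of degree above $p$. In any frame these conditions give, up to scale,
$$
\xi=(1,v),\qquad \zeta=w\cdot dx-(v\cdot w)\,dt,\qquad \Phi=\phi-dt\wedge(\iota_v\phi+w\wedge\phi). \tag{2.4}
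$$
The claim is that *if $j^0\ge0$ for all states, then $j$ is future causal for all states.*

Put $v_\pm=v\pm w$ and
$$
\alpha_*=\tfrac12(v_++\Lambda v_-)=v-Kv_-,\qquad \delta=\alpha-\alpha_*,\qquad \delta'=\Lambda^T\delta .
$$
Then
$$
j^0=1-\alpha\cdot\alpha_*-\gamma z=\tfrac12\left[|\delta|^2+(\gamma-z)^2+G\right], \tag{2.5}
$$
$$
G=1-|\alpha_*|^2-z^2=1-|v|^2+v_+\cdot Kv_--z^2 .
$$
Since $\alpha$ and the orientation are free, the hypothesis is equivalent to $G\ge0$ for all $\Pi$ and $B$. In particular $|z|\le1$ and $|w|\le1$.

Fix a unit vector $k\in\Pi$. Deform the tangent vectors by $X_a\to X_a+\eta k_a\delta$ and the magnetic field by $B\to B+\eta\,k\wedge\delta$. To first order, the spatial block of $M$ changes by $2\eta\,k\otimes\Pi\delta$. The derivatives at $\eta=0$ are therefore
$$
\dot K=\delta\otimes K^Tk+Kk\otimes\delta',\qquad \dot z=z'-z\,\delta\cdot Kk,
$$
where
$$
z'=\Delta^{-1/2}\left(k\wedge(\iota_\delta\phi+\delta\wedge\phi)\wedge e^B\right)(\Pi).
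$$
The product $z\sqrt\Delta$ is exactly linear in $\eta$. Applying $|z|\le1$ to the same deformation, with $\delta$ replaced by a unit vector, shows that $z'=O(|\delta|)$. Since $|K|\le1$, the Taylor remainder of $G$ is $O(\eta^2|\delta|^2)$. Positivity of $G$ at two small fixed values $\pm\eta$ now gives
$$
|\dot G|\lesssim G+|\delta|^2\lesssim j^0 .
$$

To compute the flux, put $\bar v=\Pi(v+\delta)$. Then $V-v=\delta-\bar v$ and $E-\Pi w=\Pi\delta-\iota_{\bar v}B$, so that on $\Pi$
$$
\iota_{(1,V)}(e^F\wedge\Phi)=e^B\wedge(\iota_\delta\phi+\delta\wedge\phi)-\iota_{\bar v}(e^B\wedge\phi).
$$
With $m_+=v_+\cdot Kk$ and $m_-=k\cdot Kv_-$ we find
$$
\begin{aligned}
k\cdot\vec j={}&\tfrac12(k\cdot v-m_-+k\cdot\delta)(z^2+G-\delta'\cdot v_-)\\
&+\tfrac12(k\cdot v-m_++k\cdot\delta')(z^2+G-\delta\cdot v_+)\\
&+\tfrac12\gamma^2(m_++m_-)+\gamma\left[z'-z\,k\cdot(v+\delta)\right].
\end{aligned}\tag{2.6}
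$$
The last term is $-R(k\wedge\Phi)$. The relation $|\alpha|^2+\gamma^2=1$ implies
$$
2z(\gamma-z)=-\delta\cdot v_+-\delta'\cdot v_-+O(j^0).
$$
Using this to expand (2.6), we get
$$
k\cdot\vec j=zz'-z^2\delta\cdot Kk-\tfrac12(m_-\delta\cdot v_++m_+\delta'\cdot v_-)+O(j^0)=-\tfrac12\dot G+O(j^0).
$$
The part of $\vec j$ normal to $\Pi$ is $j^0V$, because $j$ is tangent to the worldvolume. Hence $|\vec j|\le Cj^0$ with a universal $C$. It follows that $j^0\ge0$ in every frame of relative speed below $1/C$. Repeating the argument reaches all frames, which proves the claim.

The squared norm of $e^B$ is $\Delta$, so the hypothesis holds for $v=w=0$ and any small $\phi$. Thus all components of $R$, like those of $S$, are $O(h)$.

We now specialize to the bound saturated by the spike. Take orthonormal vectors $u,f_1,\dots,f_p,n$, with $u$ timelike, and let $\omega=f^1\wedge\dots\wedge f^p$. Define
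$$
j=j[u,n,\omega],\qquad j_s=j[u,n,0],\qquad j_b=j[u,0,\omega].
$$
In the rest frame of $u$ their densities are
$$
A=h-Q\cdot n-Z(\omega),\qquad A_s=h-Q\cdot n,\qquad A_b=h-Z(\omega).
$$
They measure the departure from a BPS state, a pure string and a flat brane, respectively.

Let $c=|n-\Pi n|$. Let $\Pi'$ and $\Pi_0'$ project onto ${\rm span}(n,\Pi)$ and ${\rm span}(n,f_1,\dots,f_p)$. Then $\omega(\Pi)=c\kappa$, where $\kappa$ is the cosine between these two planes. (When $c=0$, $\Pi'$ and $\kappa$ will not matter.) Here $\alpha_*=Kn$, and
$$
G=|(K-\Pi)n|^2+c^2(1-\kappa^2/\Delta)\ge0 .
$$
So $j$ is causal for either sign of $n$ and of $\omega$. Averaging over signs shows that $j_s$ and $j_b$ are causal, and that
$$
0\le A\le2\min(A_s,A_b),\qquad h\le A_s+A_b. \tag{2.7}
$$
We also have $|(K^T-\Pi)n|=|(K-\Pi)n|$, $|K-\Pi|^2\le1-1/\Delta$ and $|\Pi'-\Pi'_0|^2\le1-\kappa^2$. Equation (2.5) then shows that
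$$
\alpha-\Pi n,\quad\beta+\Pi n,\quad\gamma-z,\quad\gamma-c,\quad c(K-\Pi),\quad c(\Pi'-\Pi_0')\quad\text{are all }O(\sqrt A). \tag{2.8}
$$
From $A_s=1-\alpha\cdot Kn$ and $A_b=1-\gamma z$ we get
$$
\gamma^2+c^2\le2A_s,\qquad |\alpha|^2+|\Pi n|^2\le2A_b. \tag{2.9}
$$

The vector $\vec j_s-\vec j$ has normal part $\gamma zV$, and its tangential part is read off from the last term of (2.6). Both are $O(\gamma\sqrt A)$. Also
$$
2(\vec j_b-\vec j)=(\alpha\cdot n)(\alpha+\beta)-\big((\alpha+\beta)\cdot n\big)\alpha+\gamma^2(K-K^T)\Pi n .
$$
By (2.7)–(2.9),
$$
|\vec j_s|\lesssim\sqrt{AA_s},\qquad|\vec j_b|\lesssim\sqrt{AA_b}. \tag{2.10}
$$

## 3. Following a Moving String: Non-Linear Treatment

Let $\mathcal P$ be the plane $x^{p+1}=\dots=x^9=0$, with volume form $\Omega=dt\wedge dx^1\wedge\dots\wedge dx^p$. Let $\mathcal R$ be the reflection in $\mathcal P$. Consider a finite or semi-infinite string $X(t,\sigma)$ satisfying
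$$
\ddot X=X'',\qquad|X_\pm|=1,\qquad X_\pm=\dot X\pm X',
$$
with Polchinski's conditions at each end:
$$
X^I=0\quad(I>p),\qquad X'^{\,i}=0\quad(1\le i\le p). \tag{3.1}
$$
We call the motion *regular* if, on a neighborhood of $0\le t\le t_*$, it is smooth, $X'\neq0$, and the worldsheet $\Sigma$ is properly embedded and meets $\mathcal P$ only along its boundary. We fix such a motion, and from now on constants may depend on it. Distances to the string and to the plane are written $d_\Sigma$ and $d_{\mathcal P}$.

The plan is to apply the BPS bound in a frame that moves with the string. Near an end, placed at $\sigma=0$, the solution is
$$
X=\tfrac12[W(t+\sigma)+\mathcal RW(t-\sigma)],
$$
and this formula extends $\Sigma$ smoothly through $\mathcal P$. Reparametrize both null coordinates by the proper time of the endpoint. This gives conformal coordinates $(s,q)$, with the boundary at $q=0$ and metric $\lambda_0^2(dq^2-ds^2)$. The factor $\lambda_0$ is even in $q$ and equals one at $q=0$, so $d\lambda_0=0$ on the boundary.

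Choose an orthonormal normal frame $f_1,\dots,f_8$ that is parallel along $q$, with $f_1,\dots,f_p$ tangent to $\mathcal P$ and positively oriented on the boundary. Label nearby spacetime points by $X(s,q)+y^Af_A$, and split $y=(y',y'')$ with $y'\in\mathbb R^p$. Then $\Sigma$ lies in $y=0$, and $\mathcal P$ is $q=y''=0$. The Minkowski metric becomes
$$
\hat g+|dy+\varpi y\,ds|^2,
$$
where $\hat g$ is a $y$-dependent metric in $(s,q)$ and $\varpi$ is the normal connection. Because $\Sigma$ has zero mean curvature, $\det\hat g=-\lambda_0^4+O(y^2)$.

Put $\xi=\partial_s=\lambda u$, with $u$ a unit vector, and put $n=dq/|dq|$. Orthonormalize $dy^1,\dots,dy^p$ against $n$ and each other, and let $\omega$ be their product. All these one-forms annihilate $u$, so at each point we have a frame of the kind used in section 2. Set $\zeta=\lambda n$ and $\Phi=\lambda\omega$, and include the factor $\lambda$ in $j$, $j_s$ and $j_b$. The form of the metric gives
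$$
\zeta=\lambda_0^2\,dq+O(y^2),\qquad\Phi=\lambda\,dy^1\wedge\dots\wedge dy^p+O(y^2). \tag{3.2}
$$
On the boundary, $\partial_qX$ is normal to $\mathcal P$, and so is its $s$-derivative. Hence $\partial_qf_i$ is parallel to $\partial_qX$ there for $i\le p$, and the coordinate vector $\partial_q$ is normal to $\mathcal P$ at every point of $\mathcal P$. It follows that on $\mathcal P$ the vector $\xi$ is tangent, $\zeta$ is normal, and $\Phi=\iota_\xi\Omega$.

At each point, the right side of (2.2) is a linear function $\mathcal L$ of $(S,R)$. We establish four properties of it.

**(a) Everywhere, $|\mathcal L|\lesssim\sqrt{Ah}$.** Hold the state fixed and vary the point. For large $C$, the functions $A$ and $CA\pm j^\mu$ are nonnegative and have second derivatives $O(h)$. The gradient of such a function is bounded by a multiple of the square root of $h$ times its value. This proves (a). It also shows that $\sqrt A$, $\sqrt{A_s}$ and $\sqrt{A_b}$ are Lipschitz in the frame, with constant $O(\sqrt h)$.

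**(b) On $\Sigma$, $|\mathcal L|\lesssim\sqrt{AA_s}$.** The vectors $\xi_\pm=\xi\pm\zeta$ are null everywhere, and
$$
\mathcal L=-\tfrac12S^{\mu\nu}H_{\mu\nu}-R(d\Phi),\qquad H_{\mu\nu}=\partial_\mu\xi_{-\nu}+\partial_\nu\xi_{+\mu}.
$$
On $\Sigma$ and its extension, the wave equation reads $\xi_\pm\cdot\partial\,\xi_\mp=0$. Thus $\xi_+^\mu H_{\mu\nu}=H_{\mu\nu}\xi_-^\nu=0$, and in the local frame we may replace $S$ by $(\alpha-n)\otimes(\beta+n)-\gamma^2K$. By (2.8) and (2.9), up to errors $O(\sqrt{AA_s})$ this tensor equals
$$
-(n-\Pi n)\otimes(n-\Pi n)-c^2\Pi=-c^2\Pi',
$$
and hence also $-c^2\Pi_0'$.

By (3.2), $d\Phi=d\lambda\wedge\omega$ on $\Sigma$. The spatial part of $R(dx^\mu\wedge\omega)$ is $O(\gamma\sqrt A)$, and its time part is $\gamma z=c^2+O(\sqrt{AA_s})$. Therefore $\mathcal L=C_0c^2+O(\sqrt{AA_s})$, with $C_0$ independent of the state. The flat brane has $A=0$ and $c=1$, so (a) forces $C_0=0$.

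**(c) On $\mathcal P$, $|\mathcal L|\lesssim\sqrt{AA_b}$.** This follows from (a) unless $A_b/h$ is small. In that case the state is described in static gauge by small fields $\psi=(\partial_mY^I,F_{ml})$, with $m,l$ along $\mathcal P$, and $A_b\asymp h|\psi|^2$.

The states with $F_{0i}=\partial_i(Y\cdot n)$ and all other components zero form a linear subspace on which $A=0$. The quadratic part of $A$ is $\tau/2$ times the sum of the squares of $F_{0i}-\partial_i(Y\cdot n)$ and of the other components. Since $A\ge0$, the distance from $\psi$ to this subspace is $O(\sqrt{A/h})$. By (a), $\mathcal L$ vanishes on the subspace. It is therefore enough to show that $\mathcal L$ has no term linear in $\psi$.

The components $\xi_I$ and $\zeta_m$ vanish on $\mathcal P$. To first order in $\psi$, the $J$ term of (2.2) is then zero, and
$$
-T^{\mu\nu}\partial_\mu\xi_\nu=\tau(\partial_m\xi^m+\partial_mY^I\partial_I\xi^m)=R(d\iota_\xi\Omega).
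$$
Now $\Phi=\iota_\xi\Omega'$, where $\Omega'$ is a unit form equal to $\Omega$ on $\mathcal P$. The difference $\Phi-\iota_\xi\Omega$ thus vanishes on $\mathcal P$, and its purely tangential components vanish to second order. Its exterior derivative on $\mathcal P$ has at least two normal indices and contributes only at order $\psi^2$. So the linear terms cancel.

**(d) On the boundary of $\Sigma$, $\mathcal L=0$.** The metric components are constant along the boundary, so $\partial_{(\mu}\xi_{\nu)}=0$ there. By (3.2), $d\lambda_0=0$ gives $d\zeta=0$. Finally $\partial\lambda/\partial y^A=f_A\cdot\partial_s^2X$ vanishes for $A>p$, because the endpoint stays in $\mathcal P$. Hence $d\lambda$ is a combination of $dy^1,\dots,dy^p$, and $d\Phi=0$.

To combine these properties, define
$$
\rho_b^2=q^2+|y''|^2,\qquad\rho_s^2=|y|^2+q_-^2,\qquad D=A+\rho_b^2A_s+\rho_s^2A_b .
$$
Here $q_-$ is zero on the side of the string and $|q|$ on the side of its mirror image. Thus $\rho_b\asymp d_{\mathcal P}$ and $\rho_s\asymp d_\Sigma$.

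Refer $\mathcal L$ to the local frame. Each of (a), (b), (c) defines a finite-dimensional space of linear functions. The best constant in the inequality is a norm on that space, and so is bounded by the size of the coefficients. At fixed $s$, write
$$
\mathcal L(q,y',y'')=\mathcal L(q,0,0)+\mathcal L(0,y',0)+\mathcal L_{\rm rest}.
$$
By (d), the first term has coefficients $O(\rho_b)$ and the second has coefficients $O(\rho_s)$. The last vanishes on both $\Sigma$ and $\mathcal P$, so its coefficients are $O(\min(\rho_s,\rho_b))$. Using (2.7),
$$
|\partial\cdot j|\lesssim\sqrt A\left(\rho_b\sqrt{A_s}+\rho_s\sqrt{A_b}+\min(\rho_s,\rho_b)\sqrt h\right)\lesssim D. \tag{3.3}
$$
The same argument applies with the sign of $\Phi$ or of $\zeta$ reversed. Averaging over signs gives
$$
|\partial\cdot j_s|\lesssim A_s+\rho_s^2h,\qquad|\partial\cdot j_b|\lesssim A_b+\rho_b^2h. \tag{3.4}
$$

Now consider the causal current
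$$
\mathcal J=j+\rho_b^2\,j_s+\rho_s^2\,j_b .
$$
The weights are constant along $u$, so their gradients meet only the spatial fluxes in (2.10). These terms are $O(\rho_b\sqrt{AA_s}+\rho_s\sqrt{AA_b})=O(D)$. Also $\rho_s^2\rho_b^2h\lesssim D$ by (2.7). Together with (3.3) and (3.4), this gives
$$
|\partial\cdot\mathcal J|\lesssim D\asymp\mathcal J^0. \tag{3.5}
$$
Causality allows us to take $\mathcal J^0$ in the laboratory frame.

It remains to cover the rest of space. Near interior points of $\Sigma$ we use the same construction, with any conformal coordinates, $\rho_b=1$ and $\rho_s=|y|$. Then (a) and (b) suffice for (3.5). Away from $\Sigma$ we use a constant frame adapted to $\mathcal P$, with $u=\partial_t$, $\rho_s=1$ and $\rho_b=d_{\mathcal P}$. There $\mathcal L=0$, and (3.5) follows from (2.10).

These densities are comparable on overlaps, as we see by expressing them in laboratory variables. The time component of $j_s$ is
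$$
\tfrac h2\left[\xi_+^0(1-\alpha\cdot\hat\xi_+)+\xi_-^0(1-\beta\cdot\hat\xi_-)\right],
$$
where the unit vectors $\hat\xi_\pm=\vec\xi_\pm/\xi^0_\pm$ equal $X_\pm+O(d_\Sigma)$. Therefore
$$
D\asymp h\left(|\alpha-X_+|^2+|\beta-X_-|^2+\gamma^2+d_\Sigma^2\right)\quad\text{away from }\mathcal P, \tag{3.6}
$$
with $X_\pm$ taken at a nearest point of the string.

Next let
$$
\mu=h-Z(dx^1\wedge\dots\wedge dx^p)\ge0
$$
be the energy in excess of the flat brane. For frames adapted to $\mathcal P$, the current $j_b=j[\xi,0,\iota_\xi\Omega]$ is linear in $\xi$ and causal for every future timelike $\xi$ tangent to $\mathcal P$. Hence $A_b\asymp\mu$ for such frames. The endpoint frame is within $O(\rho_b)$ of one of them, so
$$
A_b+\rho_b^2h\asymp\mu+d_{\mathcal P}^2h,\qquad\text{and}\qquad D\asymp\mu+d_{\mathcal P}^2h\quad\text{away from }\Sigma. \tag{3.7}
$$

Fix a large radius $r_*$, and patch the currents $\mathcal J$ over $|x|\le r_*$, $0\le t\le t_*$ with a partition of unity. Near each boundary curve we use only its own chart. The sum is causal and still obeys (3.5), since derivatives of the cutoffs multiply terms of size $O(D)$. A causal current cannot enter the shrinking ball $|x|<r_*-t$. Gronwall's inequality now gives our basic estimate:
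$$
\boxed{\ \mathcal E(t)\le e^{Ct}\mathcal E(0),\qquad\mathcal E(t)=\int_{|x|<r_*-t}\mathcal J^0,\qquad0\le t\le t_*.\ } \tag{3.8}
$$
The constant depends only on $\Sigma$, $t_*$ and $r_*$. No smallness, symmetry or topological assumption has been made about the Born-Infeld solution.

## 4. Bent Spikes and Their Evolution

The coupling enters only through $\mathcal E(0)$. Assume that at $t=0$ the string is straight and at rest near its ends, and also far away if it is semi-infinite. We construct smooth, source-free initial data with
$$
\mathcal E(0)\lesssim\varepsilon,\qquad
\varepsilon=\begin{cases}\tau^{-1},&p=2,3,\\ \tau^{-1}\log\tau,&p=4,\\ \tau^{-2/(p-2)},&p=5,6,7.\end{cases} \tag{4.1}
$$

Near each end we use the spike of [1], with unit flux. Its height $q(r)$ obeys $q'=-1/(\tau|S^{p-1}|r^{p-1})$, with $q(\infty)=0$, or $q(1)=0$ when $p=2$. We keep the part $r_0<r<r_1$, where $r_1$ and $q(r_0)$ are small and fixed. The frame of section 3 can be chosen constant there at $t=0$. On the spike $A=0$, $A_s$ is the measure $\tau\,d^px$, and $A_b$ integrates over angles to $|dq|$. This region contributes
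$$
\tau\int q^2\,d^px+\int r^2|dq|\lesssim\varepsilon .
$$
Indeed, for $p\ge3$ both terms are of order $\tau^{-1}\int_{r_0}^{r_1}r^{3-p}dr$, with $r_0\asymp\tau^{-1/(p-2)}$. For $p=2$ both are $O(\tau^{-1})$.

Outside $r_1$ we cut off the height smoothly and continue the flux as a divergence-free field independent of $\tau$. With two ends, this field is the sum of the two Coulomb fields. Each of them, viewed as a $(p-1)$-form, is exact near the other end and can be removed there by cutting off its potential. We set $V=B=0$. All worldvolume fields in this region are $O(1/\tau)$, so by (3.7) it contributes $O(1/\tau)$.

Along the rest of the string we use the tube
$$
Y(\sigma,\theta)=X(0,\sigma)+r(\sigma)\,\theta^ie_i(\sigma),\qquad\theta\in S^{p-1},
$$
where $e_1,\dots,e_p$ are orthonormal and normal to the curve. The space of such frames is connected for $p\le7$, so they can be matched to the spikes at both ends with the correct orientations. Choose $r(\sigma)>0$ to continue the spike profiles, with
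$$
r+|r'|+\tau r^{p-1}\lesssim\sqrt\varepsilon .
$$
For $p\ge3$ all three terms can be taken $O(r_0)$, and for $p=2$ exponentially small.

With $d\theta$ the normalized measure on the sphere, set
$$
Q=\partial_\sigma Y\,d\sigma d\theta,\qquad B=d\sigma\wedge d\big(\dot X\cdot(Y-X)\big),\qquad(1-\Pi)P=(1-\Pi)\dot X\,d\sigma d\theta .
$$
Gauss's law and $dB=0$ hold. By (2.3), these data determine a state, with
$$
\Pi P=-BQ,\qquad h^2=P^2+Q^2+(h\gamma)^2,\qquad \alpha,\beta=(P\pm Q)/h .
$$
Per unit $d\sigma d\theta$, our choice of $B$ gives $P\cdot\partial_\theta Y=\dot X\cdot\partial_\theta Y$ and $P\cdot\partial_\sigma Y=0$. Hence $P=\dot X+O(r+|r'|)$ and $Q=X'+O(r+|r'|)$, while $h\gamma=O(\tau r^{p-1})$. By (3.6) the tube contributes $O(\varepsilon)$, and (4.1) follows.

A thin tube may pinch, so we do not assume that the evolution stays smooth. In the spirit of [16], let $\mathcal C$ be the closed convex cone generated by the pairs $(S,R)$ of all states. A *generalized solution* assigns to each time a $\mathcal C$-valued measure on $\mathbb R^9$, in such a way that (2.2) holds in integrated form. Smooth solutions and their weak limits are examples. Our pointwise bounds on linear functions of $(S,R)$ extend to $\mathcal C$ by addition and the Cauchy-Schwarz inequality. Thus (3.8) holds for every generalized solution.

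Such solutions exist for all time. To see this, let $U=(h,P,Q,Z)$, let $\mathcal F^i$ be the corresponding fluxes, and let $\mathcal C_0$ be the closed cone of possible values of $U$. Given $U\in\mathcal C_0$, define $\mathcal F^i$ by the element of $\mathcal C$ of least norm lying over it. We use a Lax-Friedrichs scheme with time step $\eta$:
$$
U_{m+1}=\varrho*U_m-\eta\,\partial_i\varrho*\mathcal F_m^i,\qquad\varrho\propto e^{-\sqrt{1+|x|^2/\eta^2}},\quad\int\varrho=1 .
$$
The constraints $\partial_iQ^i=0$ and $\partial_iZ(dx^i\wedge\cdot)=0$ are preserved, because the fluxes of $Q$ and $Z$ are antisymmetric.

The cone $\mathcal C_0$ is cut out by inequalities $h-v\cdot P-w\cdot Q-Z(\phi)\ge0$ with $|v|<1$. Complete any one of them to a current by (2.4). The time components of $\zeta$ and $\Phi$ add only divergence-free terms to the flux, by the constraints. Hence
$$
j^0_{m+1}=\varrho*j^0_m-\eta\,\partial_i\varrho*j^i_m\ge0,
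$$
because $j$ is causal and $\eta|\nabla\varrho|\le\varrho$. So the scheme never leaves $\mathcal C_0$.

All fluxes are $O(h)$. The weighted energy $\int e^{-\sqrt{1+|x|^2}}\,h$ is finite for our data and grows by at most a factor $1+C\eta$ per step. Since $\varrho$ is even, every test function $f$ satisfies
$$
\int f\,(U_{m+1}-U_m)=\eta\int\partial_if\,\mathcal F^i_m+O(\eta^2).
$$
At fixed $\tau$, let $\eta\to0$. A subsequence of the densities converges weakly at every time, and the fluxes converge weakly in spacetime. The cone is closed and convex, so the limit is a generalized solution.

If a smooth solution breaks down, the same flux bound gives its densities a weak limit at the singular time. The construction then continues it from there.

## 5. Boundary Conditions at Finite Amplitude

We can now state the result. *Let $2\le p\le7$, let $\Sigma$ be a regular open string motion, and take the initial data of section 4 with $\tau$ large. Every smooth or generalized solution with these data satisfies, for $0\le t\le t_*$ and within any fixed ball,*
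$$
\int d_\Sigma^2\,\big(\mu+d_{\mathcal P}^2h\big)\le C\varepsilon, \tag{5.1}
$$
$$
\left|\int f\,S^{\mu\nu}-\int d\sigma\,f(X)\,X_+^\mu X_-^\nu\right|\le C_f\sqrt\varepsilon, \tag{5.2}
$$
$$
\int_{d_{\mathcal P}<l}\mu\le C(l+\varepsilon). \tag{5.3}
$$
*Here $X^0_\pm=1$, $f$ is any smooth function with compact support disjoint from $\mathcal P$, and $l$ is any sufficiently small length. The constants do not depend on the coupling or on the solution.*

The first bound says that the excess energy stays on the string. The second says that the stress tensor and string current are those of the Nambu-Goto solution. The third says that no energy accumulates at the junction, so the endpoint is massless.

Take $r_*$ large enough to contain all the regions used below. Then (3.8) and (4.1) give $\int D\lesssim\varepsilon$, and (5.1) follows from (3.6) and (3.7).

For (5.2), extend $\sigma$ to a neighborhood of the relevant part of $\Sigma$ by nearest-point projection at each time. Let $\chi$ be a transverse cutoff equal to one near $\Sigma$. Apply (2.2) to $\zeta=\chi\,b(\sigma)\,d\sigma$, with $\xi=\Phi=0$ and $b$ compactly supported away from the ends. The form $d\zeta$ is supported away from both $\Sigma$ and $\mathcal P$, where $h\lesssim D$. The initial flux is one, so at each time
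$$
\int\chi\,b\;Q\cdot\nabla\sigma=\int b\,d\sigma+O(\varepsilon).
$$
By (2.3) and (3.6),
$$
Q\cdot\nabla\sigma=h+O(\sqrt{Dh}),\qquad S=h\,X_+\otimes X_-+O(\sqrt{Dh}).
$$
The first relation implies $h\le2Q\cdot\nabla\sigma+CD$. Taking $b\ge0$ shows that $\int\chi bh$ is bounded. Cauchy-Schwarz then gives, for general $b$,
$$
\int\chi\,b\,h=\int b\,d\sigma+O(\sqrt\varepsilon).
$$
At the time of interest, choose $b=f(X)X_+^\mu X_-^\nu$. Replacing $f$ by its value on the string costs $O(d_\Sigma h)=O(\sqrt{Dh})$, and the region where $\chi\ne1$ contributes $O(\varepsilon)$. This proves (5.2).

For (5.3), by (5.1) we need only consider the endpoint charts. There $Q\cdot\nabla q$ is a positive multiple of $j_b^0-j^0$, so
$$
A_b\lesssim Q\cdot\nabla q+CA .
$$
Let $\Gamma(q)$ be odd and nondecreasing, with $\Gamma'=1$ for $|q|\le l$ and $|\Gamma|\le\min(|q|,2l)$. Let $\chi$ now be a fixed cutoff around the endpoint. Gauss's law gives $\int Q\cdot\nabla(\chi\Gamma)=0$, and hence
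$$
\int\chi\,\Gamma'A_b\lesssim\varepsilon+\int|\Gamma|\,|Q|\,|\nabla\chi| .
$$
Divide the support of $\nabla\chi$ into a part away from $\Sigma$ and a part away from $\mathcal P$. On the first part, (2.9) and (3.7) give $|\Gamma||Q|\lesssim d_{\mathcal P}\sqrt{\mu h}\lesssim D$. On the second, $|\Gamma||Q|\le2lh$, and $\int h$ is bounded by (5.2). The right side is thus $O(l+\varepsilon)$. Finally, (2.7) and (3.7) give $\mu\lesssim A_b+D$, which proves (5.3).

The scattering problem of [1] is a special case. Take a semi-infinite string
$$
X=\tfrac12[W(t+\sigma)+\mathcal RW(t-\sigma)],
$$
where the smooth unit vector $W'$ equals $\hat9$ outside a compact interval of positive arguments. If $W'\cdot\hat9>0$ everywhere, then $X^9$ increases with $\sigma$, and the motion is regular for all time. The pulse may otherwise have any shape and may mix all eight polarizations.

The incoming wave is $X_+=W'(t+\sigma)$. Equation (5.2) shows that the Born-Infeld equations return the outgoing wave
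$$
X_-=\mathcal RW'(t-\sigma).
$$
Components normal to the brane change sign, and components along it do not. Although the dynamics in the throat is fully nonlinear, the reflection law becomes exactly linear as $g\to0$.

For $p=3$, (5.1) bounds the energy found at any fixed distance from the string by $O(gN)$. This is the order of the linearized transmission probability, which is $\omega^2/\pi\tau$ at low frequency $\omega$ [1,7]. The power of $g$ in (5.1) cannot be improved for $p=3$, since the static Coulomb field already contributes at that order.

The result has the following limits of validity. It concerns the classical abelian action (2.1), and we have not estimated derivative or gravitational corrections. By scale covariance, the small parameter is $gN(\sqrt{\alpha'}/\ell)^{p-1}$, where $\ell$ is the length scale of the motion. The result therefore also covers long waves at $gN\gg1$, where the throat is much larger than the string length. The constants depend on the motion and on $t_*$, and we do not follow the string through a cusp or a collision. We have not shown that the Born-Infeld solution stays smooth or that its continuation is unique, and (5.1)–(5.3) need neither property.

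## 6. Conclusions

The Born-Infeld action reproduces the nonlinear classical dynamics of an open string, including its boundary conditions. The equations of the string appear in the proof as the conditions for a moving BPS bound to be stable. The wave equation gives property (b), and the Dirichlet and Neumann conditions allow the same frame to satisfy (c) and (d).

The spike also has internal modes with no counterpart on the string [7]. By (3.6) and (3.8), a finite-amplitude reflection can put at most $O(\varepsilon)$ of energy into them on any fixed stretch of the spike away from the junction.

It would be interesting to extend the construction to curved branes carrying background flux, where it should produce the Lorentz force on the endpoint.
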